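\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\def\Db{\mathrm{D}^{b}}
\def\RG{\mathrm{R}\Gamma}
\def\pr{\mathrm{pr}}
\def\sF{\mathsf{F}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
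\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}

\begin{document}

\title[Fully faithful functors and abelian fibrations]{Fully faithful functors, abelian fibrations, and birational equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fully faithful exact functor $\Db(X)\to\Db(Y)$ between smooth projective varieties through the support $Z$ of the image of a single skyscraper sheaf. Li, Lin and Zhao proved that $X$ and $Y$ are birational when $Z$ is a point. We show that if $Z$ is finite over an abelian variety, or has an irrational curve as a component, then $X$ and $Y$ have the same dimension and are birational to abelian fibrations over a common base with derived equivalent generic fibers. If $\dim X=\dim Y$ and $\dim Z\leq 1$, we show that $Y$ is birational to $X$ or to a relative Picard variety of a genus one fibration of $X$. This bound on $\dim Z$ is optimal.
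\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Embeddings of derived categories are expected to reflect birational geometry. For instance, \cite[Question 2.6]{Kaw17} asks whether an embedding $\Db(X)\to\Db(Y)$ in equal dimension yields a K-inequality when $K_X$ or $-K_X$ is big. In a different direction, \cite{LO} looks for conditions on a derived equivalence which force birationality.

Li, Lin and Zhao found such a condition for every fully faithful exact functor $\sF\colon\Db(X)\to\Db(Y)$ between smooth projective varieties. Write
\[Z_x:=\supp\sF(\cO_x)\subset Y.\]
By \cite[Theorem 1.1]{LLZ}, the varieties are birational if $Z_x$ is a point for one closed point $x$. Here we allow $Z_x$ to have positive dimension. Birationality can then fail, because one can apply a Fourier--Mukai transform along the fibers of an abelian fibration. We prove that for a large class of supports this is the only way it fails.

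Call $X$ and $Y$ \emph{abelian partners of relative dimension $e$} if there are dominant rational maps $X\dashrightarrow B$ and $Y\dashrightarrow B$ with the following property: their generic fibers are birational to torsors $A$ and $A'$ under abelian varieties of dimension $e$ over $k(B)$, and there is a $k(B)$-linear equivalence $\Db(A)\cong\Db(A')$. For $e=0$ this says that $X$ and $Y$ are birational.

\begin{Thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $\sF\colon\Db(X)\to\Db(Y)$ be a fully faithful exact functor between smooth projective varieties. Assume that for one closed point $x\in X$, either
\begin{enumerate}
\item[(a)] $Z_x$ admits a finite morphism to an abelian variety, or
\item[(b)] some irreducible component of $Z_x$ is an irrational curve.
\end{enumerate}
Then $\dim X=\dim Y$, and $X$ and $Y$ are abelian partners. The relative dimension is $\dim Z_x$ in case {\rm(a)} and $1$ in case {\rm(b)}.
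\end{Thm}

The theorem of \cite{LLZ} is the case $\dim Z_x=0$ of (a). The morphism in (a) need not be surjective, and in (b) the other components of $Z_x$ are arbitrary.

The proof has three parts. We first twist $\sF(\cO_x)$ by line bundles on the formal neighborhood of its support, and show that the twists form an abelian variety $A$. We then show that the resulting functor $\Db(A)\to\Db(Y)$ sends certain semi-homogeneous bundles to skyscraper sheaves. Lastly we carry this out at the generic point of $X$ and compare function fields.

When the dimensions are known to agree, we can also treat rational curves. This settles all supports of dimension at most one.

\begin{Thm}[Theorem \ref{thm:curves}]\label{intro:curves}
Assume that $\dim X=\dim Y$ and that $\dim Z_x\leq1$ for one closed point $x$. Then $Y$ is birational to $X$, or to the relative Picard variety $\Pic^d(X/B)$ of a rational genus one fibration $X\dashrightarrow B$. Here $d$ is prime to the order of the generic fiber as a torsor.
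\end{Thm}

In particular, if $X$ or $Y$ has no rational genus one fibration, the criterion of \cite{LLZ} holds in equal dimension with curves in place of points. It fails for surfaces, see Remark \ref{rem:sharp}. We also obtain a statement with no hypothesis on any $Z_x$.

\begin{Cor}[Corollary \ref{cor:alb}]
Assume that $\dim X=\dim Y$, and that $Y$ is of general type and has maximal Albanese dimension. If $\Db(X)$ embeds fully faithfully in $\Db(Y)$, then $X$ and $Y$ are birational.
\end{Cor}

For equivalences of surfaces, the link between one-dimensional supports and elliptic fibrations is due to Bridgeland--Maciocia and Kawamata \cite{BM,Kaw02}, see also \cite{Ueh}. Those arguments use that an equivalence commutes with Serre functors, which is false for embeddings. Twisting by $\Pic^0$ was applied to semiorthogonal decompositions by Kawatani and Okawa \cite{KO}. The idea of using line bundles on thickenings of a support is Pirozhkov's \cite{Pir25,Pir26}. He applies it to the support of a whole admissible subcategory, whereas we apply it to one object. The class in Section \ref{sec:trace} is modeled on the compositions of ghost maps in \cite{Rou,Ola}.

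\subsection*{Convention}
The ground field $k$ is algebraically closed of characteristic $0$. Varieties and curves are irreducible, and functors are linear and derived. We fix $X,Y,\sF$ as above and put $n=\dim X$. By \cite{Orl}, $\sF$ has a kernel $P\in\Db(X\times Y)$. We write $P_x=\sF(\cO_x)$.

Full faithfulness means that the unit of adjunction is an isomorphism of kernels, so it is unaffected by field extensions. Our hypotheses involve finitely many data, and our conclusions are stable under extension of $k$. In the proofs we may therefore take $k$ to be a countable subfield of $\C$. We work over $\C$ unless a field of definition is named. A complex point of a $k$-variety is \emph{generic} if it lies on no proper closed subset defined over $k$.

\section{Support of the Image of a Point}

\subsection{Simple complexes}
We call $E\in\Db(Y)$ \emph{simple} if $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$. Such a complex has connected support. If the support has an isolated point, then $E$ is a shifted skyscraper sheaf \cite[Lemmas 3.9 and 4.5]{Huy}. The complexes $P_x$ are simple, and
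\begin{equation}\label{eq:ext}
\Ext^*(P_x,P_x)\cong\textstyle\bigwedge^*\C^n\text{ as algebras},\qquad \RHom(P_x,P_{x'})=0\text{ for }x\neq x'.
\end{equation}

By \cite{Ina,Lie}, the stack of simple complexes on $Y$ is a $\mathbb G_m$-gerbe over an algebraic space $\cM$, locally of finite type over $k$. The morphism $X\to\cM$, $x\mapsto P_x$, is injective on points and bijective on tangent spaces. As $X$ is smooth, it is an open immersion, and we regard $X$ as an open subspace of $\cM$. In the same way, the skyscraper sheaves with a fixed shift form an open subspace isomorphic to $Y$.

\begin{Lem}\label{lem:families}
\begin{enumerate}
\item[(1)] Let two families of simple complexes over a reduced base of finite type be isomorphic at every closed point. Then they differ by a line bundle from the base.
\item[(2)] A morphism from a smooth variety over an extension of $k$ to $\cM$ comes from a family of complexes, provided that it does so on a dense open subset.
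\end{enumerate}
\end{Lem}
\begin{proof}
(1) The relative $\RHom$ is perfect. Its fibers lie in degrees $\geq0$ and have $h^0=1$. Since the base is reduced, its $\cH^0$ is a line bundle compatible with base change, and evaluation gives the isomorphism.

(2) On a smooth variety, restriction of $H^2_{\text{\'et}}(-,\mathbb G_m)$ to the generic point is injective.
\end{proof}

\subsection{Line bundles along a closed subset}\label{sec:twist}
Let $Z\subset Y$ be closed, with infinitesimal neighborhoods $Z^{(j)}$, and put
\[J(Z):=\varprojlim_j\Pic^0(Z^{(j)}).\]
The category of complexes supported on $Z$ is the bounded derived category of coherent sheaves supported on $Z$. So each $M\in J(Z)$ acts on it by an autoequivalence $E\mapsto E\otimes M$.

These twists form algebraic families. Write $E=i_*E_T$, where $i\colon T=Z^{(j)}\to Y$. The images of $\Pic^0(Z^{(l)})$ in $\Pic^0(T)$ are connected closed subgroups, so they stabilize as $l$ grows. By the Mittag-Leffler condition, the stable image is the image of $J(Z)$. Using a rigidified Picard scheme \cite[\S8.1, 8.2]{BLR}, choose a connected commutative algebraic group $G$ and a line bundle $\cU$ on $T\times G$ which induces a homomorphism from $G$ onto this image. We write
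\[E_g:=i_*(E_T\otimes\cU|_{T\times g}),\qquad \cU_z:=\cU|_{z\times G}.\]

Let $\nu\colon Z'\to Z$ be a morphism from a smooth projective variety with a base point $v_0$. Denote by $H(Z')\subset\Pic^0(Z')$ the image of $G$. It is an abelian subvariety, so there is a natural morphism $a\colon Z'\to H(Z')^\vee$ to its dual, with $a(v_0)=0$.

\begin{Def}
A complete curve $C\subset Z$ with normalization $\widetilde C$ is \emph{visible} in $Z$ if $H(\widetilde C)\neq0$.
\end{Def}

The morphism $a$ contracts no curve of $Z'$ whose image is a visible curve.

\begin{Lem}\label{lem:visible}
A curve $C\subset Z$ is visible if $H^1(Z,\R)\to H^1(\widetilde C,\R)$ is non-zero. This holds if $C$ is an irrational component of $Z$, or if some morphism from $Z$ to an abelian variety does not contract $C$.
\end{Lem}
\begin{proof}
A class $\gamma\in H^1(Z,\R)$ gives local systems $\exp(2\pi it\gamma)$ for $t\in\R$. By GAGA they define compatible elements of all $\Pic^0(Z^{(j)})$. If $\gamma$ is non-zero on $\widetilde C$, one of these is non-trivial on $\widetilde C$, because $H^1(\widetilde C,\R)\cong H^1(\widetilde C,\cO)$.

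If $C$ is a component, choose a smooth dense open $C^\circ\subset C$ which is open in $Z$. The surjection $H^1_c(C^\circ,\R)\to H^1(\widetilde C,\R)$ factors through $H^1(Z,\R)$. In the last case, pull back classes from the abelian variety.
\end{proof}

\begin{Lem}\label{lem:vanish}
There is a countable set $\Lambda$ of closed points of $H(Z')^\vee$ such that
\[\RG\bigl(G_{\kappa(v)},\,\cU_{\nu(v)}\otimes\cU_{\nu(v_0)}^{-1}\bigr)=0\]
for every scheme point $v\in Z'$ with $a(v)\notin\Lambda$.
\end{Lem}
\begin{proof}
The line bundle in question is the pullback of the degree zero line bundle $a(v)$ under $\rho\colon G\to H(Z')$. The sheaves $R^j\rho_*\cO_G$ are $G$-equivariant and countably generated. So they are countable increasing unions of homogeneous vector bundles, each of which is an iterated extension of degree zero line bundles \cite[\S4]{Muk78}. Let $\Lambda$ consist of the inverses of these line bundles. The claim follows from the projection formula, since a non-trivial degree zero line bundle on an abelian variety has no cohomology.
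\end{proof}

\subsection{Semi-homogeneous bundles}\label{sec:mukai}
Let $A$ be an abelian variety of dimension $e$, with translations $t_\xi$. A bundle $W$ is \emph{semi-homogeneous} if every $t_\xi^*W$ is a twist of $W$ by a line bundle. Its \emph{slope} is $c_1(W)/\rk W\in\mathrm{NS}(A)_{\mathbb Q}$. We use the following results of Mukai \cite[\S5, 6]{Muk78} on semi-homogeneous bundles of a fixed slope. Each of them is an iterated extension of simple ones. The simple ones form one $\Pic^0(A)$-orbit with finite stabilizers, and they have $\dim\Ext^1(W,W)=e$. Two non-isomorphic simple ones satisfy $\RHom(W,W')=0$.

Thus the simple bundles of a given slope form an abelian variety of dimension $e$, which is open in the moduli space of simple complexes on $A$. Moreover, a complex $E$ whose cohomology sheaves are semi-homogeneous of that slope splits as $\bigoplus_WE_W$, where the cohomology sheaves of $E_W$ are iterated extensions of the simple bundle $W$. We have $E_W\neq0$ if and only if $\RHom(W,E)\neq0$.

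If $E_W$ and $E'_W$ are both non-zero, then some morphism $E\to E'[j]$ is non-zero on a cohomology sheaf. Indeed, map the top cohomology sheaf of $E_W$ onto $W$, and embed $W$ in the bottom one of $E'_W$.

\subsection{A trace at the generic point}\label{sec:trace}
Assume in this subsection that $\dim Y=n$. By \eqref{eq:ext} and Serre duality, there is a non-zero morphism
\[\varphi\colon P_x\to P_x\otimes\omega_Y,\]
unique up to a scalar. We call a map of sheaves $E\to E\otimes\omega_Y$ \emph{nilpotent} if one of its iterates $E\to E\otimes\omega_Y^l$ is zero.

\begin{Prop}\label{prop:trace}
Let $x$ be generic and let $D\subsetneq Y$ be a closed subset defined over $k$. Then some $\cH^j(\varphi)$ is not nilpotent on $Y\setminus D$. In particular $Z_x\not\subset D$.
\end{Prop}
\begin{proof}
Take a birational morphism $\beta\colon\widetilde Y\to Y$ over $k$, with $\widetilde Y$ smooth and projective, which is an isomorphism outside $D$ and makes $\beta^{-1}(D)$ a union of smooth divisors. The functor $\beta^*\sF$ is fully faithful. The map $\beta^*P_x\to\beta^*P_x\otimes\omega_{\widetilde Y}$ induced by $\varphi$ is non-zero, since its pushforward is $\varphi$. So we may assume that $D$ is a union of smooth divisors $D_i$. Put $K=k(x)\cong k(X)$. Both $P_x$ and $\varphi$ can be taken over $K$.

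\smallskip\noindent\textbf{Step 1:} We construct classes $\alpha_E\colon E\to E[n]$.

Let $R=K\otimes_kK$. Its localization at the kernel of $R\to K$ is regular of dimension $n$, so we can choose $0\neq\alpha\in\Ext^n_R(K,K)$. For a smooth projective $k$-variety $V$, let $r_1,r_2\colon V_R\to V_K$ be the two projections. The functor $E\mapsto r_{2*}(r_1^*E\otimes_RK)$ is the identity of $\Db(V_K)$, so $\alpha$ induces $\alpha_E\colon E\to E[n]$. These classes have three properties.
\begin{enumerate}
\item[(i)] They commute with Fourier--Mukai functors defined over $k$. This follows from flat base change and the projection formula.
\item[(ii)] They lift to the filtered derived category for every finite filtration of $E$ by subcomplexes. Indeed, represent $\alpha$ by an exact sequence of $R$-modules $N$. Each functor $E\mapsto E\otimes_KN$ is exact on sheaves.
\item[(iii)] The class of $\cO_x\in\Db(X_K)$ is non-zero. Indeed, its restriction along the localization $\Spec R\to X_K$ is $\alpha$.
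\end{enumerate}
For $\psi\colon E\to E\otimes\omega_Y$ on $Y_K$, put
\[t(E,\psi):=\Tr(\psi[n]\circ\alpha_E)\in H^n(Y_K,\omega_{Y_K}).\]
By (i), (iii) and full faithfulness, $\alpha_{P_x}$ spans $\Ext^n(P_x,P_x)$. Serre duality gives $t(P_x,\varphi)\neq0$.

\smallskip\noindent\textbf{Step 2:} We show that $t(P_x,\varphi)=0$ if every $\cH^j(\varphi)$ is nilpotent outside $D$.

The trace of a morphism in the filtered derived category is the sum of the traces on the graded pieces \cite[V.3.7]{Ill}. By (ii), $t$ is therefore additive along filtrations preserved by $\psi$. Using the canonical filtration, it suffices to treat a sheaf $E$ on which $\psi$ is nilpotent outside $D$.

Filter $E$ by the kernels of the iterates of $\psi$. The induced map is zero on all graded pieces except the last one, which is supported on $D_K$. Filtering that piece by products of the ideals of the $D_i$, we reduce to a sheaf $E$ on a single $D_{i,K}$. This variety is smooth of dimension $n-1$, so $\Ext^n$ vanishes between its coherent sheaves. Hence $\alpha_E=0$ by (i).
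\end{proof}

\section{Fully faithful functors and abelian fibrations}

\subsection{Main result}

\begin{Thm}\label{thm:main}
Assume that for one closed point $x\in X$, either
\begin{enumerate}
\item[(a)] $Z_x$ admits a finite morphism to an abelian variety, and $e=\dim Z_x$; or
\item[(b)] some irreducible component of $Z_x$ is an irrational curve, and $e=1$.
\end{enumerate}
Then $\dim Y=n$, and $X$ and $Y$ are abelian partners of relative dimension $e$.
\end{Thm}

The proof occupies the rest of this section. We first record an immediate consequence.

\begin{Cor}
Assume in addition that $X$ or $Y$ has no rational fibration whose general fiber is birational to an abelian variety of positive dimension. This holds if one of them is of general type. Then $X$ and $Y$ are birational.
\end{Cor}

In Sections \ref{sec:orbit} and \ref{sec:points} we fix $x$, put $Z=Z_x$, and assume only the following.
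\begin{enumerate}
\item[$(*)$] There are a component $Z_0\subset Z$ of dimension $e$ and a non-empty open subset $U$ of $Z$, contained in $Z_0$, such that every curve in $Z$ which meets $U$ is visible.
\end{enumerate}
By Lemma \ref{lem:visible}, both (a) and (b) imply $(*)$.

\subsection{The twists of a point}\label{sec:orbit}
Put $\Tw(x):=\{P_x\otimes M\mid M\in J(Z)\}\subset\cM(\C)$. This set need not be contained in $X$.

\begin{Prop}\label{prop:orbit}
The set $\Tw(x)$ is the image of an injective unramified morphism $\iota\colon A\to\cM$, where $A$ is an abelian variety of dimension $e$ on which $J(Z)$ acts transitively by translations. Distinct members $E,E'$ of $\Tw(x)$ satisfy $\RHom(E,E')=0$.
\end{Prop}
\begin{proof}
Write $E=P_x=i_*E_T$, and take $G$ and $\cU$ as in Section \ref{sec:twist}.

\smallskip\noindent\textbf{Step 1:} We describe the stabilizer $S=\{g\mid E_g\cong E\}$.

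The set of $g$ with $E_g\in X$ is open and contains $0$. Given any $g$, choose $g'$ such that $g'$ and $g+g'$ both lie in this set. Twist by a lift of $g'$ to $J(Z)$ and apply \eqref{eq:ext}. We find that $\RHom(E,E_g)$ lies in degrees $\geq0$, and vanishes unless $g\in S$. This proves the last assertion. Put
\[\cG:=i^*E^\vee\otimes E_T\in\Db(T),\qquad\cQ:=\pr_{G*}(\pr_T^*\cG\otimes\cU)\in\Db(G).\]
The derived fiber of $\cQ$ at $g$ is $\RHom(E,E_g)$. So $S=\supp\cQ$ is a closed subgroup. Let $h=\dim G/S$. Locally, $\cQ$ is a complex of vector bundles in degrees $\geq0$ which is exact outside a subset of codimension $h$. By the acyclicity lemma it is exact in degrees $<h$. Hence
\begin{equation}\label{eq:low}
H^j(G,\cQ)=0\quad\text{for }j<h.
\end{equation}
This remains true if we tensor $\cU$ by a line bundle from $G$.

\smallskip\noindent\textbf{Step 2:} The group $G/S$ surjects onto an abelian variety of dimension $\geq e$.

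Let $\nu\colon Z'\to Z_0$ be a resolution. Shrink $U$ so that $\nu$ is an isomorphism over it. By $(*)$ the morphism $a$ is quasi-finite on $U$, so $\dim H(Z')\geq e$. Some cohomology sheaf of $E$ has underived pullback to $Z'$ of rank $r>0$. Taking determinants shows that the image of $S$ in $H(Z')$ is killed by $r$. This image is therefore finite, and $G/S$ surjects onto the quotient of $H(Z')$ by it.

\smallskip\noindent\textbf{Step 3:} We show that $h\leq e$.

Shrink $U$ so that each cohomology sheaf of $\cG$ is zero or Cohen--Macaulay of dimension $e$ on $U$. Fix a closed point $z\in U$, and normalize $\cU$ so that $\cU_z$ is trivial. Let $\cK:=\pr_{T*}\cU$, which is locally a bounded complex of flat quasi-coherent sheaves.

Since $a$ is quasi-finite on $U$, Lemma \ref{lem:vanish} shows that the derived fiber of $\cK$ vanishes at every non-closed point of $U$. So the stalks of $\cK$ at these points vanish, and $\cK_z$ has cohomology supported at $z$. Thus the composition $\mathrm R\underline\Gamma_z\cK\to\cK\to\cK_z$ is an isomorphism, and $\cK_z$ is a direct summand of $\cK$. It follows that $\cG_z\otimes\cK_z$ is a direct summand of
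\[\RG(T,\cG\otimes\cK)=\RG(G,\cQ).\]
By \eqref{eq:low}, it has no cohomology in degrees $<h$.

Let $\cG'$ be the tensor product of $\cG_z$ with the Koszul complex, placed in degrees $0,\dots,e$, of a system of parameters of $\cO_{T,z}$. Then $\cG'\otimes\cK_z$ also has no cohomology in degrees $<h$. The cohomology of $\cG'$ has finite length. Moreover $\cH^e(\cG')\neq0$, because $\cH^0(\cG)_z$ contains the identity of $E$ and the cohomology sheaves of $\cG$ are Cohen--Macaulay.

For a non-zero module $N$ of finite length at $z$, the complex $N\otimes\cK=\RG(T\times G,\pr_T^*N\otimes\cU)$ lies in degrees $\geq0$. Its $H^0$ contains $H^0(G,\cO_G)\neq0$. So $\cG'\otimes\cK_z$ has non-zero cohomology in the lowest degree in which $\cG'$ does. This degree is at most $e$, and hence $h\leq e$.

\smallskip\noindent\textbf{Step 4:} We construct $\iota$.

By Steps 2 and 3, $A:=G/S$ is an abelian variety of dimension $e$. By Lemma \ref{lem:families} (1), the morphism $G\to\cM$ is $S$-invariant, so it descends to an injective morphism $\iota$. In characteristic $0$, $\iota$ is unramified at a general point of $\iota^{-1}(X)$. Twisting identifies the Kodaira--Spencer maps at any two points of $A$, so $\iota$ is unramified everywhere.
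\end{proof}

\subsection{From bundles to skyscraper sheaves}\label{sec:points}
By Lemma \ref{lem:families} (2), $\iota$ comes from a complex $P'$ on $A\times Y$. Fix any such $P'$. Let $\Phi\colon\Db(A)\to\Db(Y)$ be the associated functor, with right adjoint $\Phi^!$.

\begin{Lem}\label{lem:unit}
For a vector bundle $W$ on $A$, the cone of $W\to\Phi^!\Phi W$ has cohomology only in degrees $1,\dots,n-e$. Consequently, for vector bundles $W$ and $W'$, the map
\[\Ext^j(W',W)\to\Ext^j(\Phi W',\Phi W)\]
is bijective for $j\leq0$ and injective for $j=1$, and its target vanishes for $j>n$.
\end{Lem}
\begin{proof}
Let $\mathcal C\in\Db(A\times A)$ be the cone of the unit on the level of kernels. Its derived restriction $\mathcal C_\xi$ to $\xi\times A$ is the cone of $\cO_\xi\to\Phi^!\Phi\cO_\xi$. By the orthogonality in Proposition \ref{prop:orbit}, $\mathcal C_\xi$ is supported at $\xi$.

The map $\Ext^*(\cO_\xi,\cO_\xi)\to\Ext^*(\Phi\cO_\xi,\Phi\cO_\xi)$ is a graded homomorphism $\bigwedge^*\C^e\to\bigwedge^*\C^n$. In degree one it is the differential of $\iota$, so it is injective. Thus $\Ext^*(\cO_\xi,\mathcal C_\xi)$ lies in degrees $1,\dots,n$. If $\mathcal C_\xi\neq0$ has lowest and highest cohomology in degrees $p$ and $q$, then $\Ext^p(\cO_\xi,\mathcal C_\xi)$ and $\Ext^{q+e}(\cO_\xi,\mathcal C_\xi)$ are non-zero. So every $\mathcal C_\xi$, and hence $\mathcal C$, has cohomology in degrees $1,\dots,n-e$. Since $\mathcal C$ is supported on the diagonal, the first claim follows. The second follows by applying $\RHom(W',-)$.
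\end{proof}

\begin{Prop}\label{prop:points}
There is a slope such that the abelian variety $A'$ of simple semi-homogeneous bundles on $A$ of that slope has the following properties.
\begin{enumerate}
\item[(1)] For $W$ in a dense open subset of $A'$, the complex $\Phi W$ is a shift of a skyscraper sheaf $\cO_{u(W)}$. This defines a birational map $u\colon A'\dashrightarrow Z_0$.
\item[(2)] We have $\dim Y=n$. For $z\in U$, every component of $\supp P$ through $(x,z)$ has dimension $n+e$ and dominates $X$.
\item[(3)] Suppose that the variety $A$ and the complex $P'$ are defined over a field $L$ with $k\subset L\subset\C$. Then so are $A'$, $u$ and $Z_0$, and a universal bundle gives an equivalence $\Psi\colon\Db(A'_L)\to\Db(A_L)$.
\item[(4)] If every curve in $Z$ is visible, then $u$ is an isomorphism onto $Z$, and $P_x$ is a shift of a vector bundle on $Z$.
\end{enumerate}
\end{Prop}
\begin{proof}
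(1) Let $\xi\in A$ be the image of $M\in J(Z)$. By Lemma \ref{lem:families} (1), $t_\xi^*P'\cong P'\otimes M\otimes N_\xi$ for a line bundle $N_\xi$ on $A$. For $z\in Z$, let $P'_z\neq0$ be the derived restriction of $P'$ to $A\times z$. Then $t_\xi^*P'_z\cong P'_z\otimes N_\xi$. So the cohomology sheaves of $P'_z$ are semi-homogeneous bundles. As $N_\xi$ does not depend on $z$, taking determinants shows that they have a common slope $-\delta$, the same for all $z$. We take the slope $\delta$.

For $W\in A'$, a point $z$ lies in $\supp\Phi W$ if and only if $\RHom(W^\vee,P'_z)\neq0$. By Section \ref{sec:mukai}, these supports cover $Z$. We claim that they contain no visible curve.

Let $z,z'\in\supp\Phi W$. By Section \ref{sec:mukai}, some morphism $P'_z\to P'_{z'}[j]$ is non-zero on a cohomology sheaf. It stays non-zero after pullback along the faithfully flat map $\pi\colon G\to A$. By Lemma \ref{lem:families} (1), $\pi^*P'$ is the family $(P_x)_g$ tensored by a line bundle $N$ on $G$. So $\pi^*P'_z$ is an iterated extension of shifts of $N\otimes\cU_z$, and likewise for $z'$. Hence $\RG(G,\cU_{z'}\otimes\cU_z^{-1})\neq0$. By Lemma \ref{lem:vanish}, this fails for two very general points of a visible curve. This proves the claim.

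By Lemma \ref{lem:unit}, each $\Phi W$ is simple, and $W\mapsto\Phi W$ is an injective unramified morphism $A'\to\cM$. Every $z\in U$ lies in some $\supp\Phi W$, and by the claim it is isolated there. So this $\Phi W$ is a shift of $\cO_z$. Skyscraper sheaves with a given shift are open in $\cM$ and $A'$ is irreducible, so only one shift occurs. We obtain an injective unramified morphism $u$ from an open subset of $A'$ to $Z$, whose image contains $U$. This proves (1).

(2) For $z\in U$ we have $\Ext^{\dim Y}(\cO_z,\cO_z)\neq0$, so Lemma \ref{lem:unit} gives $\dim Y\leq n$. The inequality $n\leq\dim Y$ holds for every fully faithful functor \cite{Ola}.

Up to shift, $\Phi^!\cO_z$ is dual to $P'_z$, whose cohomology sheaves are locally free. By Lemma \ref{lem:unit}, the derived fiber of $P$ at $(x,z)$ therefore occupies at most $n-e+1$ consecutive degrees. So near $(x,z)$, $P$ is a complex of vector bundles of length $\leq n-e$. Each component of its support through $(x,z)$ then has codimension $\leq n-e$, that is, dimension $\geq n+e$. Its fiber over $x$ has dimension $\leq e$ at $z$. This proves (2).

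(3) The slope $\delta$ is determined by $P'$. So $A'$ is an open subspace of the moduli space of simple complexes on $A$ which is invariant under $\Aut(\C/L)$. Thus $A'$, $u$ and $Z_0$ are defined over $L$.

By Lemma \ref{lem:unit}, $W$ is the lowest cohomology sheaf of $\Phi^!\cO_{u(W)}$. Applying this in families gives a universal bundle over a dense open subset of $A'_L$. By Lemma \ref{lem:families} (2), there is one over all of $A'_L$. Its members are simple and pairwise orthogonal. As $A$ and $A'$ have the same dimension and trivial canonical bundles, it induces an equivalence \cite[Proposition 7.1 and Corollary 7.8]{Huy}.

(4) Now every $\Phi W$ has finite support. So $u$ is defined everywhere, and it is a closed immersion with image $Z$. Take $L=\C$ in (3). By Lemma \ref{lem:families} (1), $\Phi\Psi$ is $u_*$ up to a shift and a line bundle. Since $\Psi^{-1}(\cO_0)$ is a shifted vector bundle on $A'$ and $P_x=\Phi\cO_0$, the claim follows.
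\end{proof}

\subsection{Passage to the generic point}

\begin{Lem}\label{lem:generic}
Under the assumptions of Theorem \ref{thm:main}, there is a generic point $x'$ with the following property. In case {\rm(a)}, $\dim Z_{x'}=e$ and every curve in $Z_{x'}$ is visible. In case {\rm(b)}, some component of $Z_{x'}$ is an irrational curve.
\end{Lem}
\begin{proof}
(a) Choose a classical neighborhood $N\subset Y$ which deformation retracts onto $Z_x$. Choose a polydisc $\Delta\ni x$ such that $Z_{x'}\subset N$ for all $x'\in\Delta$, and let $x'\in\Delta$ be generic. We have $\dim Z_{x'}=e$ by semicontinuity and Proposition \ref{prop:points} (2).

Let $C\subset Z_{x'}$ be a curve. Take a component through $[C]$ of the relative Hilbert scheme of $\supp P$ over $X$. It is projective over $X$ and defined over $k$, so it dominates $X$. Each irreducible analytic component of its restriction to $\Delta$ has closed analytic image with non-empty interior, hence surjects onto $\Delta$. So $C$ is homologous in $N$ to a non-zero effective $1$-cycle on $Z_x$.

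Pull back a polarization from the abelian variety to $H^2(Z_x,\R)=H^2(N,\R)$. This class has positive degree on $C$, and it is a sum of products of classes in $H^1(N,\R)$. So $H^1(N,\R)\to H^1(\widetilde C,\R)$ is non-zero. By Lemma \ref{lem:visible}, $C$ is visible in $Z_{x'}$.

(b) Let $Z_0$ be the irrational component and let $z\in U$. By Proposition \ref{prop:points} (2), a component $\Sigma$ of $\supp P$ through $(x,z)$ has dimension $n+1$ and dominates $X$. Take a smooth curve $\Gamma\to X$ whose image contains $x$ and a generic point. Very general points of $\Gamma$ are then generic in $X$. A component of $\Sigma\times_X\Gamma$ through $(x,z)$ is a surface which dominates $\Gamma$ and contains $Z_0$ in a fiber. Rational curves specialize only to unions of rational curves, so a very general fiber of this surface contains an irrational curve. For generic $x'$, the components of $\Sigma_{x'}$ are curves, and they are components of $Z_{x'}$.
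\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\dim Y=n$ by Proposition \ref{prop:points} (2). Replace $x$ by the generic point of Lemma \ref{lem:generic}. It satisfies $(*)$ with the same $e$, and we keep the notation of Sections \ref{sec:orbit} and \ref{sec:points}. Two sets of the form $\Tw(x')$ are equal or disjoint, and $\sigma\Tw(x)=\Tw(\sigma x)$ for $\sigma\in\Aut(\C/k)$.

\smallskip\noindent\textbf{Step 1:} We construct the fibration of $X$.

Let $O\subset X$ be the closure of $\Tw(x)\cap X$. It is birational to $A$. Let $L$ be its field of definition over $k$. Then $\sigma$ fixes $L$ pointwise if and only if $\Tw(\sigma x)=\Tw(x)$. In particular $L\subset k(x)$, and $Z$ is defined over $L$.

Take $x'\in\Tw(x)\cap X$ which is generic in $O$ over $L$. It specializes to $x$, so it is generic in $X$, and $x'=\sigma x$ for some $\sigma$. This $\sigma$ fixes $L$. So $x$ is itself generic in $O$ over $L$. Let $A_L$ be the Albanese torsor of a resolution of $O$ over $L$. It is a model of $A$, and
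\begin{equation}\label{eq:X}
k(X)\cong k(x)=L(A_L).
\end{equation}

Let $\sigma$ fix $L$. The morphisms $\iota$ and $\sigma(\iota)$ agree on a dense open subset of $A$. Each of them turns twisting by a given $M\in J(Z)$ into a translation. The two translations agree on an open subset, so they coincide. As $J(Z)$ acts transitively, $\sigma(\iota)=\iota$ on points, and hence as morphisms by Lemma \ref{lem:families} (1). So $\iota$ is defined over $L$. By Lemma \ref{lem:families} (2), we can choose $P'$ over $L$.

Proposition \ref{prop:points} (3) now gives a torsor $A'_L$ which is derived equivalent to $A_L$ and birational to $Z_0$ over $L$. Let $z\in Z_0$ be generic over $L$, so that $L(z)=L(A'_L)$. We claim that
\begin{equation}\label{eq:claim}
\Tw(\sigma x)=\Tw(x)\quad\text{whenever }\sigma z=z.
\end{equation}
The claim gives $L\subset k(z)$. Then $k(z)=L(A'_L)$ has transcendence degree $n$ by \eqref{eq:X}. So $z$ is generic in $Y$, and $k(Y)\cong L(A'_L)$. The theorem follows by taking for $B$ a model of $L$. It remains to prove \eqref{eq:claim}.

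\smallskip\noindent\textbf{Step 2:} We prove \eqref{eq:claim} in case (b).

The curves $Z_0$ and $\sigma Z_0$ are the only components of $Z$ and $\sigma Z$ through $z$. Suppose they are different. Then $z$ is isolated in $Z\cap\sigma Z$, so $\RHom(P_{\sigma x},P_x)\neq0$. This forces $\sigma x=x$ and $\sigma Z=Z$, a contradiction.

So $Z_0=\sigma Z_0$ is a component of $Z\cup\sigma Z$. It is visible there by Lemma \ref{lem:visible}. Hence the group $\widetilde G$ attached to $Z\cup\sigma Z$ in Section \ref{sec:twist} acts non-trivially on $A$, by Step 2 of Proposition \ref{prop:orbit}. Since $\widetilde G$ is connected and $\dim A=1$, it acts transitively.

The sheaf $\cO_z$ lies in the image of $\Phi$, and $\RHom(P_{\sigma x},\cO_z)\neq0$. By adjunction, $\RHom(P_{\sigma x},E)\neq0$ for some $E\in\Tw(x)$. For general $g\in\widetilde G$, both $(P_{\sigma x})_g$ and $E_g$ lie in $X$. By \eqref{eq:ext} they are isomorphic, which proves \eqref{eq:cla	im}.

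\smallskip\noindent\textbf{Step 3:} We prove \eqref{eq:claim} in case (a).

By Proposition \ref{prop:points} (4), $Z$ is an abelian variety, and $P_x$ is a shift of a simple vector bundle $V$ on $Z$. Since $\dim H(Z)\geq e$, the twists of $V$ are exactly the bundles $V\otimes M$ with $M\in\Pic^0(Z)$.

Spread $Z$ out over $k$ to a smooth projective family $\cZ\to B$ with a morphism $f\colon\cZ\to Y$. Let $b\in B(\C)$ be the generic point given by $L\subset\C$. We have $\dim\cZ=n$, and $f$ is dominant by Proposition \ref{prop:trace}. Its Jacobian restricts to a non-zero section $s$ of $\omega_Y^{-1}|_Z$. The non-zero endomorphism $s\circ\varphi$ of $V$ is a scalar, so $s$ has no zeros. After shrinking $B$, we may thus assume that $f$ is \'etale.

The point $((b,z),(\sigma b,z))$ of $\cZ\times_Y\cZ$ lies over a generic point of $Y$, so it is generic in its component. By generic smoothness, this component is smooth over its image in $B\times B$ along the fiber over $(b,\sigma b)$. Its canonical bundle is pulled back from $\cZ$. So the connected component $C$ of $Z\cap\sigma Z$ through $z$ is smooth with trivial canonical bundle. Taking $z$ as the origin, $C$ is then an abelian subvariety of $Z\times\sigma Z$ \cite[Theorem 10.3]{Uen}. It embeds in both factors.

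By duality and base change, there is a complex $\cG$ on $Z\times\sigma Z$, with support $Z\cap\sigma Z$, such that
\[\RHom_Y(\sigma V\otimes M'^{-1},V\otimes M)=\RG\bigl(Z\times\sigma Z,\,\cG\otimes(M\boxtimes M')\bigr)\]
for all $(M,M')\in\Pic^0(Z\times\sigma Z)$. Let $\cG_C\neq0$ be its direct summand supported on $C$. Since the Fourier transform is an equivalence \cite{Muk81}, $\RG(\cG_C\otimes(M\boxtimes M'))\neq0$ for some pair $(M,M')$.

Line bundles from $(Z\times\sigma Z)/C$ are trivial near $C$. So the same non-vanishing holds on a whole coset of $\Pic^0((Z\times\sigma Z)/C)$. This coset is irreducible. It surjects onto $\Pic^0(Z)$ and onto $\Pic^0(\sigma Z)$, because $Z$ and $\sigma Z$ embed in the quotient. For a general pair in it, the corresponding twists of $P_x$ and $P_{\sigma x}$ therefore both lie in $X$. By \eqref{eq:ext} they are isomorphic, which proves \eqref{eq:claim}.
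\end{proof}

\section{Varieties of the same dimension}

Proposition \ref{prop:trace} allows us to remove the irrationality assumption from Theorem \ref{thm:main} (b). It also allows us to disregard exceptional sets of any dimension. Theorem \ref{intro:curves} is the case $c=\mathrm{id}_Y$ of the next statement.

\begin{Thm}\label{thm:curves}
Assume that $\dim X=\dim Y$. Let $c\colon Y\to Y_0$ be a generically finite morphism of projective varieties, and assume that $\dim c(Z_x)\leq1$ for one closed point $x$. Then $X$ and $Y$ are abelian partners of relative dimension at most $\dim c(Z_x)$.

Consequently, $Y$ is birational to $X$, or to $\Pic^d(X/B)$ for a rational genus one fibration $X\dashrightarrow B$ and an integer $d$ prime to the order of its generic fiber.
\end{Thm}
\begin{proof}
The second assertion follows from the first. Indeed, a genus one curve derived equivalent to a genus one curve $A$ over a field is isomorphic to $\Pic^d(A)$, with $d$ prime to the order of $A$ \cite{AKW}.

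By semicontinuity, we may take $x$ generic. Choose $D\subsetneq Y$ closed and defined over $k$, such that $c$ is quasi-finite outside $D$. Enlarge it so that every component of $Z_x$ either lies in $D$ or passes through a generic point of $Y$. The latter components have dimension at most $\dim c(Z_x)$. If one of them is a point or an irrational curve, we apply Theorem \ref{thm:main}. Suppose instead that they are all rational curves. We show that every $\cH^j(\varphi)$ is nilpotent outside $D$, contradicting Proposition \ref{prop:trace}.

Let $C$ be one of these curves. It passes through a generic point of $Y$, so it is free and $K_Y\cdot C<0$ \cite[II.3.11]{Kol}. Pull $\cH^j(P_x)$ back to $\widetilde C=\mathbb P^1$ and divide by the torsion. The characteristic polynomial of the map induced by $\varphi$ has its non-leading coefficients in $H^0(\widetilde C,\omega_Y^l)=0$, where $l>0$. So $\cH^j(\varphi)$ is nilpotent on the fiber at the generic scheme point of $C$. It is then nilpotent on the stalk there, which has finite length.

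Now let $y\in Z_x\setminus D$ be a closed point, and trivialize $\omega_Y$ near $y$. Then $\varphi$ generates a finite commutative algebra of endomorphisms over $\widehat\cO_{Y,y}$, which is a product of local rings. Hence
\[P_x\otimes\widehat\cO_{Y,y}=E_0\oplus E_1,\]
where $\varphi$ is topologically nilpotent on $E_0$ and invertible on $E_1$. By the previous paragraph, $E_1$ is supported at $y$. Morphisms to and from such a complex can be computed after completion, so $E_1$ is a direct summand of $P_x$ itself. As $P_x$ is simple and $Z_x\neq\{y\}$, we get $E_1=0$.

On each cohomology module of $E_0$, some power of $\varphi$ has image of finite length. By topological nilpotence, a higher power vanishes. This holds for every $y$, so each $\cH^j(\varphi)$ is nilpotent on $Y\setminus D$.
\end{proof}

\begin{Cor}\label{cor:alb}
Assume that $\dim X=\dim Y$, and that $Y$ is of general type and has maximal Albanese dimension. Then $\sF$ sends a general skyscraper sheaf to a shifted skyscraper sheaf, and $X$ and $Y$ are birational.
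\end{Cor}
\begin{proof}
Let $x$ be generic. By Proposition \ref{prop:trace}, some component $Z_0$ of $Z_x$ passes through a generic point of $Y$. The Albanese morphism is quasi-finite near this point, so $Z_0$ satisfies $(*)$ by Lemma \ref{lem:visible}. By Proposition \ref{prop:points} (1), $Z_0$ is birational to an abelian variety. A subvariety through a generic point of a variety of general type is of general type, so $Z_0$ is a point. Hence $P_x$ is a shifted skyscraper sheaf, and Theorem \ref{thm:main} applies with $e=0$.
\end{proof}

\begin{Rem}\label{rem:sharp}
The results are sharp in the following respects.
\begin{enumerate}
\item[(1)] Every value of $e$ occurs in Theorem \ref{thm:main}: take the Fourier transform between an abelian variety and its dual.
\item[(2)] The genus one alternative in Theorem \ref{thm:curves} is needed. There are elliptic K3 surfaces which are not isomorphic to their relative $\Pic^2$, although the two are related by an equivalence sending points to line bundles on fibers \cite{SZ}.
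\item[(3)] Pullback to $X\times\mathbb P^1$ shows that one cannot drop ``irrational'' from Theorem \ref{thm:main}, or the equality of dimensions from Theorem \ref{thm:curves}.
\item[(4)] Theorem \ref{thm:curves} is false for supports of dimension two, even if abelian partners of any relative dimension are allowed. A K3 surface of Picard rank one and degree $12$ has a non-isomorphic Fourier--Mukai partner \cite{Ogu}. The two are not birational, and neither has a rational fibration in abelian varieties of positive dimension.
\end{enumerate}
For arbitrary supports and $\dim X=\dim Y$, one may ask whether $X$ and $Y$ are always birational to fibrations over a common base with derived equivalent Calabi--Yau fibers. We do not settle this question.
\end{Rem}

\end{document}
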